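\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RH}{\operatorname{RH}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pD}{{}^{\mathrm p}\!D}
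\newcommand{\pH}{{}^{\mathrm p}\!H}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fc}{\mathfrak{c}}

\begin{document}
\title[Big Cohen-Macaulay algebras via pro-$p$ towers]
{Integral perfectoid big Cohen-Macaulay algebras via pro-$p$ towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13B05, 13B22, 13D22, 13H10, 14F20, 14G45}
\keywords{Big Cohen-Macaulay algebra, perfectoid ring, pro-$p$ extension, perverse sheaf}

\begin{abstract}
We prove that every complete Noetherian local domain of mixed characteristic $p$ has an integral perfectoid big Cohen-Macaulay algebra of the following form: make one finite extension, normalize in the maximal pro-$p$ extension unramified outside a hypersurface, and complete $p$-adically. After the first step, only $p$-th roots are adjoined. We also show that the finite extension cannot be omitted, and that the Galois group cannot in general be made finitely generated.
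\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An algebra $T$ over a Noetherian local ring $(R,\fm)$ is \textit{big Cohen-Macaulay} if $\fm T\ne T$ and some system of parameters of $R$ is a regular sequence on $T$. It is \textit{balanced} if all systems of parameters are. Andr\'e \cite{An18} proved that such algebras exist in mixed characteristic. Shimomoto showed that they can be chosen to be perfectoid, in the following form \cite[Main Theorem 1]{Sh18}.

\begin{theorem}[K. Shimomoto]
\label{Shimomoto}
Let $R$ be a complete Noetherian local domain of mixed characteristic $p$ with perfect residue field. Then there are maps $R\to S\to T$, where $T$ is an integral perfectoid big Cohen-Macaulay $R$-algebra, and $S$ is an integral pre-perfectoid normal domain, integral over $R$ and ind-\'etale over $R$ outside a hypersurface.
\end{theorem}

The step $S\to T$ goes through algebra modifications, over which one has little control. Nakazato and Shimomoto \cite{NS} later found such an $S$ that is almost Cohen-Macaulay. Bhatt \cite[Corollary 5.17]{Bh} removed the modifications by using the whole absolute integral closure $R^+$, as Hochster and Huneke \cite{HH92} had done in characteristic $p$.

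\begin{theorem}[B. Bhatt]
\label{BhattIntro}
For a complete Noetherian local domain $R$ of mixed characteristic $p$, the $p$-adic completion of $R^+$ is a balanced big Cohen-Macaulay $R$-algebra.
\end{theorem}

This leaves open which extensions are really needed. Bhatt asks how to construct the relevant covers \cite[Question 1.5]{Bh}. In characteristic $p$, Sannai and Singh \cite{SS12} showed that solvable extensions kill the Frobenius-nilpotent part of local cohomology, and conjectured that they do not always kill the rest. Our main result says that after one finite extension, $p$-groups and a fixed branch locus suffice (see Theorem \ref{main}).

\begin{maintheorem}
\label{MT1}
Let $R$ be a complete Noetherian local domain of mixed characteristic $p$. There are a module-finite normal extension $R\subset R'\subset R^+$ containing the $p$-th roots of unity, and an element $0\ne g\in R'$, with the following property. Let $S$ be the integral closure of $R$ in the maximal pro-$p$ \'etale extension of $R'[\frac1{pg}]$. Then $S$ is an integral pre-perfectoid normal domain, and its $p$-adic completion $S^\wedge$ is an integral perfectoid balanced big Cohen-Macaulay $R$-algebra.

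One can require $R'$ to contain any given module-finite extension $R_0\subset R^+$ of $R$, and $g$ to be divisible by any given nonzero element of $R_0$.
\end{maintheorem}

Thus in Theorem \ref{Shimomoto} one can take $T=S^\wedge$, the residue field can be arbitrary, and $S$ arises from $R'$ by repeatedly adjoining $p$-th roots and normalizing. It is not enough for this to kill the local cohomology of one ring by a $p$-extension. Each extension creates new singularities, and the Galois action on their local cohomology can force a further extension that is not a $p$-extension. The problem is to choose $R'$ so that this never happens again.

One would like to dispense with $R'$, and to have a finitely generated Galois group, as for the Kummer tower over a power series ring. Both are impossible (see Theorem \ref{sharp}). Write $K$ for the field of fractions of $R$, and $R_L$ for the integral closure of $R$ in an algebraic extension $L$ of $K$.

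\begin{maintheorem}
\label{MT2}
For every prime $p$, the following assertions hold.
\begin{enumerate}
\item For every finite group $\Gamma$, there is a complete Noetherian local domain $R$ of mixed characteristic with residue field $\overline{\F}_p$ and the following property. If $L/K$ is Galois and $R_L^\wedge$ is balanced big Cohen-Macaulay, then $\Gamma$ is a quotient of a closed subgroup of $\Gal(L/K)$.
\item There is a four-dimensional complete Noetherian local domain $R$ of mixed characteristic $p$ with perfect residue field and the following property. If $K'/K$ is finite, $L/K'$ is Galois and $R_L^\wedge$ is balanced big Cohen-Macaulay, then $\Gal(L/K')$ maps onto a free pro-$p$ group of infinite rank.
\end{enumerate}
\end{maintheorem}

In particular, the group in (2) is not topologically finitely generated, $p$-adic analytic or solvable. The proof of Main Theorem \ref{MT1} uses Bhatt's theorem as an input. It has three parts.

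\begin{enumerate}
\item[$\bullet$] We reduce the Cohen-Macaulay property to the vanishing of \'etale local cohomology with coefficients in $\F_p$ (Proposition \ref{criterion}). The idea of relating depth to perversity comes from the Riemann-Hilbert functors of Bhatt and Lurie; see \cite{BL}, \cite[\S3]{Bh} and \cite{BBLSZ}.
\item[$\bullet$] We construct $R'$ from successive fibrations in curves (Theorem \ref{models}), in the manner of Artin's good neighborhoods and Gabber's partial algebraization. This makes the tower locally acyclic in characteristic zero, and makes the relevant monodromy in characteristic $p$ unipotent. We borrow from Deligne \cite{De} the device of studying a sheaf whose support is finite over the base through a proper direct image.
\item[$\bullet$] We arrange that the strata of the special fiber are cut out by elements dividing a power of $p$. Tilting then shows that the cohomology of the tower with supports in each stratum vanishes. Unipotence turns this global vanishing into the local one.
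\end{enumerate}

\section{Notation and conventions}

We fix a prime $p$ and write $A^\wedge$ for the $p$-adic completion of a ring $A$. Following \cite{Sh18}, a $p$-torsion free ring $A$ with $pA\neq A$ is \textit{integral pre-perfectoid} if there is $\varpi\in A$ such that $\varpi^p$ is a unit multiple of $p$ and Frobenius induces an isomorphism $A/\varpi\cong A/p$. In that case $A^\wedge$ is \textit{integral perfectoid}. The perfect closure of an $\F_p$-algebra $B$ is $B_\perf$, and $\zeta_p$ is a primitive $p$-th root of unity.

For a scheme $X$, we write $i:X_s\to X$ for the locus $p=0$ and $j:X[\frac1p]\to X$ for its complement. A \textit{sheaf} is an \'etale sheaf of $\F_p$-vector spaces, not necessarily constructible, and $D^+(X)$ is the bounded below derived category of sheaves. For $Z\subset X$ locally closed, $\F_Z$ is the constant sheaf $\F_p$ on $Z$ extended by zero.

Local systems have finite rank. A local system is \textit{unipotent} if on each connected component it is an iterated extension of constant sheaves. A filtered colimit of such sheaves is \textit{ind-unipotent}. For a connected Noetherian scheme $U$, let $\widetilde U\to U$ be the maximal pro-$p$ Galois \'etale cover, so that $H^1(\widetilde U,\F_p)=0$. Let $\cL_U$ be the direct image of $\F_p$ from $\widetilde U$. It is ind-unipotent. For disconnected $U$ we define $\cL_U$ on each component.

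For $x\in X$ and $P\in D^+(X)$, we denote by $R\Gamma_x(P)$ and $H^q_x(P)$ the cohomology of the strict henselization at $x$ with supports in its closed point. For a module $M$, the symbol $H^q_x(M)$ means the usual local cohomology of $M_x$.

We use perverse sheaves only on open subschemes of schemes that are proper over a complete Noetherian local ring. We then let $\delta(x)$ be the dimension of the closure of $x$ in the proper scheme. If $y$ is a specialization of $x$, the local ring of $\overline{\{x\}}$ at $y$ has dimension $\delta(x)-\delta(y)$.

\section{Perverse sheaves and the Cohen-Macaulay property}

Define full subcategories of $D^+(X)$ by
\begin{align*}
P\in\pD^{\le n}&\iff \mathcal H^q(P)_{\bar x}=0\ \text{ for all $x$ and all } q>n-\delta(x),\\
P\in\pD^{\ge n}&\iff H^q_x(P)=0\ \text{ for all $x$ and all } q<n-\delta(x).
\end{align*}
Gabber \cite{Ga} proved that they form a $t$-structure. The objects of its heart are \textit{perverse}, and $\pH^n$ denotes its cohomology functors. Direct images by finite morphisms are $t$-exact. For $P$ perverse, put
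$$
\alpha_x(P):=H_x^{-\delta(x)}(P),\qquad \beta_x(P):=\mathcal H^{-\delta(x)}(P)_{\bar x}.
$$
By the definitions, $\alpha_x$ is left exact and $\beta_x$ is right exact. Moreover, $P=0$ if all $\alpha_x(P)$ vanish, or if all $\beta_x(P)$ vanish. For $P\in\pD^{\ge n}$ we have $H_x^{n-\delta(x)}(P)=\alpha_x(\pH^nP)$.

We need two known results. The first is the local form of Theorem \ref{BhattIntro} and of its predecessor in characteristic $p$; see \cite[Theorem 1.1]{HH92} and \cite[Theorem 1.1]{Bh}.

\begin{theorem}[Hochster-Huneke, Bhatt]
\label{plus}
Let $A$ be an excellent domain and let $y$ be a prime containing $p$. Then $H^q_y(A^+)=0$ for $q<\dim A_y$. If $p\neq0$ in $A$, this is equivalent to $H^q_y(A^+/p)=0$ for $q<\dim A_y-1$.
\end{theorem}

For the second, see \cite[Theorem 1.0.2 and \S6]{BL}.

\begin{theorem}[Bhatt-Lurie]
\label{RH}
Let $B$ be an $\F_p$-algebra. There is an exact equivalence $\RH$ from sheaves on $\Spec B$ to $B$-modules with a Frobenius-linear automorphism $\varphi$ such that each element is killed by a monic polynomial in $\varphi$. Its inverse takes the fixed points of $\varphi$ on the associated \'etale sheaf, on which $\varphi-1$ is surjective. Pullback along $B\to B'$ corresponds to $-\otimes_{B_\perf}B'_\perf$.
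\end{theorem}

In particular, if $T$ is integral over $B$, then $\RH$ sends the direct image of $\F_p$ from $\Spec T$ to $T_\perf$. If $(B,\fn)$ is Noetherian and strictly henselian, then $R\Gamma_\fn(P)$ is the fiber of $\varphi-1$ on $R\Gamma_\fn(\RH(P))$.

For $x\in X$, let $\Lambda_x$ be the direct image of $\F_p$ from a geometric point over $x$. It is also the direct image of $\F_p$ from the absolute integral closure of $\overline{\{x\}}$. We have $R\Gamma_y(\Lambda_x)=0$ for $y\ne x$.

\begin{lemma}
\label{devissage}
Let $\Theta:D^+(X)\to D^+(\Z)$ be an exact functor that preserves $D^{\ge0}$ and commutes with direct sums of sheaves. Let $a$ be an integer such that $\Theta(\Lambda_x)\in D^{\ge\delta(x)+a}$ for all $x$. Then $\Theta(\pD^{\ge n})\subset D^{\ge n+a}$.
\end{lemma}

\begin{proof}
Filter $P\in\pD^{\ge n}$ by the dimension of supports. This filtration is finite, and its graded pieces are $\bigoplus_{\delta(x)=e}Ri_{x*}R\Gamma_x(P)$, where $i_x:\Spec k(x)\to X$. Here $R\Gamma_x(P)$ is a complex of discrete modules over the absolute Galois group of $k(x)$, in degrees $\ge n-e$. Replace it by its standard resolution by induced modules. The $e$-th graded piece then becomes a complex in degrees $\ge n-e$ whose terms are direct sums of sheaves $\Lambda_x$ with $\delta(x)=e$. The lemma follows by taking stupid truncations.
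\end{proof}

\begin{corollary}
\label{depth}
Let $X=\Spec B$.
\begin{enumerate}
\item If $P\in\pD^{\ge n}(X[\frac1p])$, then $j_!P\in\pD^{\ge n}(X)$.
\item If $B$ is an $\F_p$-algebra and $P\in\pD^{\ge n}(X)$, then $H^q_y(\RH(P))=0$ for all $y$ and all $q<n-\delta(y)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Fix $y\in X_s$ and put $\Theta:=R\Gamma_y\circ j_!j^*$. This kills $\Lambda_x$ for $x\in X_s$. For the other points $x$, we have $\Theta(\Lambda_x)=R\Gamma_y(i_*i^*\Lambda_x)[-1]$. By the Artin-Schreier sequence on $(B/x)^+/p$ and Theorem \ref{plus}, this lies in degrees $\ge\delta(x)-\delta(y)$. Apply Lemma \ref{devissage} to $Rj_*P\in\pD^{\ge n}$.

(2) Since $\RH(\Lambda_x)=(B/x)^+$, the lemma applies to $R\Gamma_y\circ\RH$ with $a=-\delta(y)$.
\end{proof}

\begin{proposition}
\label{criterion}
Let $R$ be a complete Noetherian local domain of mixed characteristic and dimension $d$, and put $X=\Spec R$. Let $S\subset R^+$ be a normal, integral pre-perfectoid $R$-subalgebra containing $\mu_{p^\infty}$. Let $F$ be the direct image of $\F_p$ from $\Spec S$ to $X$. Assume that
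\begin{enumerate}
\item $F\in\pD^{\ge d}$, and
\item $H_x^{d-\delta(x)}(F)=0$ for every non-generic point $x$ of $X[\frac1p]$.
\end{enumerate}
Then $S^\wedge$ is a balanced big Cohen-Macaulay $R$-algebra.
\end{proposition}

\begin{proof}
Let $\fc$ be the maximal ideal of the valuation ring $O:=\Z_p[\mu_{p^\infty}]$. For an integral $R$-algebra $T$, let $F_T$ be the direct image of $\F_p$ from $\Spec T$. Fix $y\in X_s$. We first show that
\begin{equation}
\label{almost}
H^q_y(\fc S)=0\quad\text{for }q<d-\delta(y).
\end{equation}

For a module-finite $R$-algebra $R_1$, let $\mathcal X(R_1)$ be the affinoid adic space of $R_1[\frac1p]$. Here we use the $p$-adic topology, and the integral closure of $R_1$ is the ring of integral elements. Put $\mathcal X=\mathcal X(R)$, and let $\nu:\mathcal X_{\text{\'et}}\to X_{\text{\'et}}$ be the natural map. The stalk of $\cO^+/p$ at a geometric point $\operatorname{Spa}(C,C^+)$ is $C^+/p$. Comparing stalks shows that the direct image of $\cO^+/p$ from $\mathcal X(R_1)$ is $\nu^*F_{R_1}\otimes\cO^+/p$. Hence $\mathcal A:=\nu^*F_{R\otimes_{\Z_p}O}\otimes\cO^+/p$ is a sheaf of $R\otimes_{\Z_p}O$-algebras. Put
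$$
\Theta(P):=\fc\otimes_O R\Gamma_y\big(R\Gamma(\mathcal X_{\text{\'et}},\nu^*P\otimes\mathcal A)\big).
$$
This functor preserves $D^{\ge0}$, commutes with direct sums of sheaves, and kills $\Lambda_x$ for $x\in X_s$.

Let $T$ be $S$, or $(R/x)^+$ with $x\notin X_s$. Let $T'$ be the ring of locally constant functions $\Z_p^\times\to T$. Then $T'$ is the integral closure of $R$ in $(T\otimes_{\Z_p}O)[\frac1p]$. By continuity of \'etale cohomology \cite[Proposition 14.9 and Lemma 15.6]{Sch17}, the complex $R\Gamma(\mathcal X_{\text{\'et}},\nu^*F_T\otimes\mathcal A)$ is the cohomology of $\cO^+/p$ on the affinoid perfectoid space $\operatorname{Spa}(T'^\wedge[\frac1p],T'^\wedge)$. The map to it from $T'/p$ is a $\fc$-almost isomorphism \cite[Proposition 7.13]{Sch12}. Therefore $\Theta(F_T)$ is a direct sum of countably many copies of $R\Gamma_y(\fc T/p\fc T)$.

Now $\fc T/p\fc T$ is a filtered colimit of copies of $T/p$. So Theorem \ref{plus} allows us to apply Lemma \ref{devissage} with $a=-1-\delta(y)$. By (1), we get $H^q_y(\fc S/p\fc S)=0$ for $q<d-1-\delta(y)$. This implies (\ref{almost}), because $H^q_y(\fc S)$ is $p$-power torsion.

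Next put $Q:=F_{R^+}/F$. At every non-generic point $x$ we have $R\Gamma_x(Q)=R\Gamma_x(F)[1]$. So $Q\in\pD^{\ge d-1}$ by (1), and $j^*Q\in\pD^{\ge d}$ by (1) and (2). Corollary \ref{depth}(1) and the triangle $j_!j^*Q\to Q\to i_*i^*Q$ give $i^*Q\in\pD^{\ge d-1}$. The rings $S/\fc S$ and $R^+/\fc R^+$ are reduced by normality, hence perfect. Thus there is an exact sequence
$$
0\to S/\fc S\to R^+/\fc R^+\to\RH(i^*Q)\to0.
$$
For $q<d-\delta(y)$, (\ref{almost}) and Corollary \ref{depth}(2) give injections
$$
H^q_y(S)\hookrightarrow H^q_y(S/\fc S)\hookrightarrow H^q_y(R^+/\fc R^+).
$$
The composite factors through $H^q_y(R^+)=0$. Hence $H^q_y(S)=0$ for all $y\in X_s$ and all $q<\dim R_y$.

The rest is as in \cite{Bh}. Choose a power series ring $A\subset R$ over a Cohen ring, with $R$ finite over $A$. Local cohomology at a prime of $A$ is the sum of the local cohomologies at the primes of $R$ above it, and these have the same height. So $S/p$ is flat over the regular ring $A/p$ \cite[Lemma 2.9]{Bh}. Then $S/p^n$ is flat over $A/p^n$ for all $n$, and $S^\wedge$ is flat over $A$ \cite[Tag 0912]{St}. It follows that $H^q_x(S^\wedge)=0$ for all $x\in X$ and $q<\dim R_x$. By \cite[Corollary 2.8]{Bh}, every system of parameters is regular on $S^\wedge$. Finally, $S^\wedge/\fm S^\wedge=S/\fm S\neq0$.
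\end{proof}

\section{Good stratifications in characteristic $p>0$}

All schemes in this section are over $\F_p$, except in Definition \ref{marked}. We recall intermediate extensions in a form that does not presuppose constructibility.

\begin{lemma}
\label{IC}
Let $\Xi$ be a finite set of points of $Y$, none of which specializes to another. Up to isomorphism, there is a unique perverse sheaf $\IC_\Xi$ supported on the closure of $\Xi$ that restricts to $\F_p[\delta(z)]$ at each $z\in\Xi$ and has $\alpha_x=\beta_x=0$ for $x\notin\Xi$. We have $\IC_\Xi=\bigoplus_{z\in\Xi}\IC_z$. The perverse sheaf $\IC_z$ is simple. It is a quotient of $\pH^0(\F_Z[\delta(z)])$ for every irreducible locally closed $Z$ with generic point $z$.
\end{lemma}

\begin{proof}
Put $J_z:=\pH^0(Ri_{z*}\F_p[\delta(z)])$, so that $\alpha_x(J_z)=0$ for $x\ne z$. The image $\IC_z$ of $\pH^0(\F_Z[\delta(z)])\to J_z$ has the required properties, and so does $\bigoplus\IC_z$. Any $P$ with these properties maps to $\bigoplus J_z$, and the kernel is zero because all its $\alpha_x$ vanish. If $P$ and $P'$ are two such subobjects, then all $\beta_x(P/(P\cap P'))$ vanish. So $P\subset P'$, and uniqueness follows by symmetry. Finally, let $N\subset\IC_z$. Either $N$ vanishes at $z$ and all $\alpha_x(N)$ are zero, or $\IC_z/N$ vanishes at $z$ and all $\beta_x(\IC_z/N)$ are zero.
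\end{proof}

Let $h:W\to Y$ be a regular morphism, and let $e(w)$ be the dimension of the local ring of $w$ in its fiber. We say that $h$ has \textit{shift} $r$ if $\delta(w)=\delta(h(w))+r-e(w)$ for all $w$. Our two examples are smooth relative curves, with $r=1$, and completions at closed points, with $r=0$.

\begin{lemma}
\label{pullback}
Let $h$ be regular with shift $r$, let $P$ be perverse on $Y$, and let $y=h(w)$. Then $h^*P[r]$ is perverse. Its groups $\alpha_w$ and $\beta_w$ equal $\alpha_y(P)$ and $\beta_y(P)$ if $e(w)=0$, and vanish otherwise. In particular, $h^*\IC_z[r]=\IC_\Xi$, where $\Xi$ is the set of generic points of $h^{-1}(z)$.
\end{lemma}

\begin{proof}
The assertions about stalks are clear. For those about local cohomology, we may assume that $Y$ is reduced. Let $(B,\fn,k)\to(B',\fn')$ be the map of strict henselizations at $y$ and $w$. Let $\mathbf t=t_1,\dots,t_e$ lift a regular system of parameters of $C:=B'/\fn B'$. Then $\mathbf t$ is a regular sequence, and $H':=H^e_{\mathbf t}(B')$ is flat over $B$. Hence $H:=H^e_{\mathbf t}(B'_\perf)$ is flat over $B_\perf$. Theorem \ref{RH} gives
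$$
R\Gamma_{\fn'}(\RH(h^*P))=R\Gamma_\fn(\RH(P))\otimes_{B_\perf}H[-e].
$$
By Corollary \ref{depth}(2), $R\Gamma_\fn(\RH(P))$ lies in degrees $\ge-\delta(y)$. Let $M$ be its cohomology in degree $-\delta(y)$. We conclude that $h^*P[r]$ is perverse, and that
$$
\alpha_y(P)=M^\varphi,\qquad \alpha_w(h^*P[r])=(M\otimes_{B_\perf}H)^\varphi.
$$

Let $\xi\in M\otimes_{B_\perf}H$ be fixed by $\varphi$. It is killed by a power of $\fn$, and $a\xi=0$ implies $a^{1/p}\xi=0$. So it is killed by the maximal ideal $\fn_\perf$ of $B_\perf$. For the same reason, $M^\varphi$ lies in $M_0:=(0:_M\fn_\perf)$. Applying a high power of $\varphi$, we see that $\xi$ comes from $M\otimes_BH'$. This module injects into $M\otimes_{B_\perf}H$, since $B_\perf\otimes_BB'\to B'_\perf$ is faithfully flat for a regular map $B\to B'$, by the theorem of Radu and Andr\'e \cite{Ra,An93}.

By the flatness of $H'$, the element $\xi$ lies in $(0:_M\fn)\otimes_kH'/\fn H'$. Using a $k$-basis of the second factor, we find that it lies in $M_0\otimes_kH'/\fn H'$. Therefore
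$$
\xi\in M_0\otimes_{k_\perf}\overline H,\qquad\text{where }\overline H:=H^e_{\mathbf t}(C_\perf).
$$
The smallest subspaces of $M_0$ and $\overline H$ whose tensor product contains $\xi$ are finite-dimensional, and $\varphi$ maps them onto themselves. As $k_\perf$ is algebraically closed, they have bases of fixed vectors. This proves that $(M\otimes H)^\varphi=M^\varphi\otimes_{\F_p}\overline H{}^\varphi$.

If $e=0$, then $C$ is a field and $\overline H{}^\varphi=\F_p$. Suppose that $e>0$. A nonzero element of $\overline H$ comes from $H^e_{\mathbf t}(C^{1/q})$ for some power $q$ of $p$. Since $C_\perf$ is flat over $C^{1/q}$, its annihilator lies in $(\mathbf t^{1/q})C_\perf$, which does not contain $t_1^{1/pq}$. But a fixed element is killed by all $p$-power roots of $t_1$. So $\overline H{}^\varphi=0$.
\end{proof}

\begin{definition}
A \textit{stratification} of $Y$ is a partition into finitely many irreducible, geometrically unibranch, locally closed subsets $Z_1,Z_2,\dots$ such that each $Z_1\cup\dots\cup Z_n$ is open. Let $\cU(Y)\subset D^+(Y)$ consist of the bounded complexes whose cohomology sheaves are unipotent local systems on each stratum. The stratification is \textit{good} if $\IC_z\in\cU(Y)$ for the generic point $z$ of each stratum.
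\end{definition}

The category $\cU(Y)$ is the triangulated category generated by the sheaves $\F_Z$ for the strata $Z$. It is stable under direct summands and tensor products. The sheaves in it are stable under kernels, cokernels and extensions.

\begin{lemma}
\label{good}
Let $Y$ have a good stratification.
\begin{enumerate}
\item If $P\in\cU(Y)$, then every perverse subquotient of every $\pH^nP$ lies in $\cU(Y)$.
\item If $h:W\to Y$ is regular with shift $r$, then the connected components of the preimages of the strata form a good stratification of $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A local system on a stratum $Z$ is determined by its restriction to the generic point $z$. So $\IC_z|_Z=\F_p[\delta(z)]$. The cone of $\F_Z[\delta(z)]\to\IC_z$ lies in $\cU(Y)$, and is supported on strata of smaller dimension. By induction, the $\IC_z$ generate $\cU(Y)$. They are simple, so $\pH^nP$ has finite length with composition factors among them.

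(2) Normalization commutes with regular base change, so the preimages of the strata are geometrically unibranch. Now use Lemma \ref{pullback} and the inclusion $h^*\cU(Y)\subset\cU(W)$.
\end{proof}

\begin{definition}
\label{marked}
A \textit{marked curve} over a Noetherian scheme $Y$ is a finite $\PP^1_Y$-scheme $C$, together with disjoint closed subschemes $D$ and $\Sigma$, such that:
\begin{enumerate}
\item $D$ is finite over $Y$ and contains all points over $0$ and $\infty$;
\item $W:=C\setminus D$ is smooth over $Y$ of relative dimension one;
\item $\Sigma$ is finite \'etale over $Y$ and meets each connected component of each geometric fiber of $W$.
\end{enumerate}
We write $f:C\to Y$ for the structure map, and $f_W$ for its restriction to $W$.
\end{definition}

Marked curves are stable under base change. The map $f$ need not be flat.

\begin{proposition}
\label{special}
Let $(C,D,\Sigma)$ be a marked curve over an $\F_p$-scheme $Y$ with a good stratification. Assume that $Rf_*\F_W$, $f_*\F_D$ and $f_*\F_\Sigma$ lie in $\cU(Y)$. Then the connected components of $W_Z$ and $D_Z$, for the strata $Z$ of $Y$, form a good stratification of $C$. Moreover, a complex $T$ supported on $D$ lies in $\cU(C)$ if and only if $f_*T\in\cU(Y)$.
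\end{proposition}

\begin{proof}
Since $f_*\F_D$ is a local system on $Z$, the map $D_Z\to Z$ is a universal homeomorphism followed by a finite \'etale map. So we do obtain a stratification. A sheaf on $D_Z$ is a summand of the pullback of its direct image. Conversely, the direct image of $\F_p$ from a component of $D_Z$ is a summand of a unipotent local system. These two facts prove the last assertion.

Let $Z'\subset D$ be a stratum with generic point $z'$. By Lemma \ref{IC}, $f_*\IC_{z'}$ is a quotient of $\pH^0(f_*\F_{Z'}[\delta(z')])$. It lies in $\cU(Y)$ by Lemma \ref{good}(1), and hence $\IC_{z'}\in\cU(C)$.

Now let $z$ be the generic point of a stratum of $Y$, and let $\Xi$ be the set of generic points of $W_z$. Put $P:=\IC_z$, and $Q:=\IC_\Xi$ on $C$. We must show that $Q\in\cU(C)$. By Lemma \ref{pullback}, $Q|_W=f_W^*P[1]$. The projection formula gives a triangle
\begin{equation}
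\label{triangle}
P[1]\otimes Rf_*\F_W\to Rf_*Q\to f_*(Q|_D).
\end{equation}
Its first term lies in $\cU(Y)$. By the last assertion, it suffices to prove that $Rf_*Q\in\cU(Y)$. We check this on perverse cohomology, using Lemma \ref{good}(1).

Since $\beta_x(Q)=0$ on $D$, the third term of (\ref{triangle}) lies in $\pD^{\le-1}$. So for $n\ge0$, the perverse sheaf $\pH^n(Rf_*Q)$ is a quotient of $\pH^n$ of the first term.

Put $N:=Rf_{W*}f_W^*P$. Since $\alpha_x(Q)=0$ on $D$, the fiber of $Rf_*Q\to N[1]$ lies in $\pD^{\ge1}$. We claim that the fiber of the restriction map $N\to P\otimes f_*\F_\Sigma$ also lies in $\pD^{\ge1}$. Note that its target is perverse. Let $y\neq z$. At every point of $W_y$, the local cohomology of $f_W^*P$ vanishes in degrees $\le-\delta(y)$, by Lemma \ref{pullback}. Hence so does $R\Gamma_y(N)$. At $z$ we have $R\Gamma_z(N)=R\Gamma(W_{\bar z},\F_p)[\delta(z)]$, and $H^0(W_{\bar z},\F_p)\to H^0(\Sigma_{\bar z},\F_p)$ is injective. This proves the claim.

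It follows that $\pH^n(Rf_*Q)=0$ for $n<-1$, and that $\pH^{-1}(Rf_*Q)$ embeds in $P\otimes f_*\F_\Sigma\in\cU(Y)$.
\end{proof}

\section{Acyclic open sets and models}

We now turn to the generic fiber. Call an open immersion $\epsilon:U\to Y$ of Noetherian $\mathbb Q$-schemes \textit{acyclic} if $R^q\epsilon_*\cL_U=0$ for all $q>0$.

\begin{lemma}
\label{ascent}
The pullback of an acyclic open immersion along a regular morphism is acyclic.
\end{lemma}

\begin{proof}
Let $\epsilon':U'\to Y'$ be the pullback, and let $\mathcal M$ be the pullback of $\cL_U$. By Popescu's theorem \cite[Tag 07GC]{St} and smooth base change, $\mathcal M$ has no higher direct images under $\epsilon'$. The same holds for $\cL_{U'}\otimes\mathcal M$, which is a filtered colimit of iterated extensions of $\mathcal M$. On the other hand, $\mathcal M$ is nonzero and constant on the maximal pro-$p$ cover of each component of $U'$. So $\cL_{U'}$ is a direct summand of $\cL_{U'}\otimes\mathcal M$.
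\end{proof}

\begin{proposition}
\label{generic}
Let $(C,D,\Sigma)$ be a marked curve over a $\mathbb Q(\zeta_p)$-scheme $Y$, and let $U\subset Y$ be a regular acyclic open subscheme. Assume that over $U$, the sheaves $f_*\F_\Sigma$ and $R^qf_{W*}\F_p$ are constant of finite rank, and that the latter vanish for $q\ge2$. Then $\epsilon:W_U\to C$ is acyclic.
\end{proposition}

\begin{proof}
We may assume that $U$ is connected. Let $W_0$ be a component of $W_U$. Put $\cL:=\cL_{W_0}$, extended by zero to $W_U$. Lift $f_W$ to $\tilde f:\widetilde W_0\to\widetilde U$. We first show that $R\tilde f_*\F_p=\F_p$.

The scheme $W\times_Y\widetilde U$ has finitely many connected components, and $\widetilde W_0$ is a pro-$p$ Galois cover of one of them, say $W_1$. So the direct image of $\F_p$ on $W_1$ is ind-unipotent. As $H^1(\widetilde U,\F_p)=0$, it follows that each $R^q\tilde f_*\F_p$ is constant, and is zero for $q\ge2$. Connectedness gives $\tilde f_*\F_p=\F_p$. The scheme $\Sigma$ provides a section of $W_1\to\widetilde U$, which lifts to $\widetilde W_0$. So $H^2(\widetilde U,\F_p)\to H^2(\widetilde W_0,\F_p)$ is injective. Since $H^1(\widetilde W_0,\F_p)=0$, the Leray spectral sequence shows that the constant sheaf $R^1\tilde f_*\F_p$ has no sections. Hence it vanishes.

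Thus $Rf_{W*}\cL=\cL_U$. Since $U$ is acyclic, the abutment of the spectral sequence
$$
E_2^{a,b}=R^af_*R^b\epsilon_*\cL
$$
vanishes in positive degrees. By Lemma \ref{ascent} for $W\to Y$, the sheaves $R^b\epsilon_*\cL$ with $b>0$ are supported on $D$, which is finite over $Y$. So $E_2^{a,b}=0$ for $a,b>0$. It now suffices to show that $E_2^{a,0}=0$ for $a\ge2$. Indeed, this forces $f_*R^b\epsilon_*\cL=0$ for $b>0$, and hence $R^b\epsilon_*\cL=0$.

The sheaf $\epsilon_*\cL$ is the direct image of $\F_p$ from the normalization $\widetilde C$ of $C$ in $\widetilde W_0$. By proper base change, we have to show that $H^2(\widetilde C_{\bar y},\F_p)=0$ for each geometric point $\bar y$ of $Y$. Write $\widetilde C_{\bar y}=\varprojlim C_\lambda$, with $C_\lambda$ finite over $\PP^1_{\bar y}$. The coordinate $t$ of $\PP^1$ is a unit on $\widetilde W_0$, so it has all $p$-power roots there. Therefore $\widetilde C\to\PP^1_Y$ factors through $t\mapsto t^{p^n}$ for every $n$.

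Given $\lambda$, take $p^n$ larger than the degrees over $\PP^1_{\bar y}$ of all components of $C_\lambda$. Choose $\mu\ge\lambda$ such that $C_\mu\to\PP^1_{\bar y}$ factors through $t\mapsto t^{p^n}$. Then each one-dimensional component of $C_\mu$ has degree divisible by $p$ over its image in $C_\lambda$. So $H^2(C_\lambda,\F_p)\to H^2(C_\mu,\F_p)$ is zero.
\end{proof}

To produce marked curves we use Gabber's refinement of Cohen's structure theorem \cite[Th\'eor\`eme 4.3.1]{Or}, followed by an algebraization in one variable.

\begin{theorem}[O. Gabber]
\label{Cohen}
Let $R$ be a complete Noetherian local normal domain of mixed characteristic and dimension $d\ge2$. There are a module-finite normal extension domain $R_1$ of $R$, a complete discrete valuation ring $(V,\varpi)$, and a module-finite extension $V[[t_1,\dots,t_{d-1}]]\subset R_1$ that is \'etale at the primes above $(\varpi)$.
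\end{theorem}

\begin{lemma}
\label{algebraize}
Let $(B,\fn)$ be a complete regular local ring, put $A=B[[t]]$, and let $b\in tB[t]$ be a distinguished polynomial. Let $R\supset A$ be a module-finite normal domain that is \'etale over $A[\frac1b]$. Then there is a marked curve $(C,D,\Sigma)$ over $B$ with $C\times_{\PP^1_B}\Spec A=\Spec R$. The preimage of $D$ in $\Spec R$ is $V(b)$, which is identified with an open and closed part of $D$.
\end{lemma}

\begin{proof}
The ring $R$ is \'etale over $A$ at the prime $\fn A$, whose residue field is infinite. So there is a primitive element $z\in R$ whose minimal polynomial $\Phi\in A[T]$ has discriminant $\Delta\notin\fn A$. By Weierstrass division, there is a monic $\Psi\in B[t][T]$ of the same degree with $\Psi\equiv\Phi\bmod t\Delta^2$. Its discriminant $\Delta'\in B[t]$ is nonzero modulo $\fn$.

As $\Phi'(z)$ divides $\Delta$ in $R$, the element $\Psi'(z)$ is a unit multiple of $\Phi'(z)$. Since $\Psi(z)\in t\Delta^2R$, Newton's method gives a root $z'\in R$ of $\Psi$ with $z'-z\in t\Delta R\subset tA[z]$. Nakayama's lemma gives $A[z']=A[z]$.

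Let $C$ be the normalization of $\PP^1_B$ in the field generated by $z'$. The map $\Spec A\to\PP^1_B$ is regular, so the base change of $C$ along it is normal and equals $\Spec R$. The closed set $D_1:=\{\infty\}\cup V(b\Delta')\subset\PP^1_B$ is finite over $B$, and $C$ is \'etale outside it. As $B$ is henselian, $D_1$ is a disjoint union of local schemes. The one through the origin of the closed fiber lies in the image of $\Spec A$. Replace this piece by $V(b)$, and call the result $D_0$. By flat descent, $C$ is still \'etale outside $D_0$.

Choose a separable closed point of the closed fiber of $\PP^1_B\setminus D_0$, and lift it to a closed subscheme $\Sigma_0$ that is finite \'etale over $B$. Take for $D$ and $\Sigma$ the preimages of $D_0$ and $\Sigma_0$.
\end{proof}

\begin{definition}
\label{model}
Let $R$ be a complete Noetherian local domain of mixed characteristic and dimension $d$, and put $X=\Spec R$. A \textit{model} over $R$ consists of a finite $X$-scheme $X'$ over $\Z_p[\zeta_p]$, a principal open set $U=D(pg)\subset X'$, and functions $u_1,\dots,u_m$ on $X'$ that divide a power of $p$. They must satisfy the following conditions.
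\begin{enumerate}
\item[(M1)] $U$ is nonempty and regular, and each of its components dominates $X$.
\item[(M2)] $U\subset X'[\frac1p]$ is acyclic.
\item[(M3)] The connected components of the sets
$$
Z_J:=\{x\in X'_s\mid u_l(x)\ne0\iff l\in J\},\qquad J\subset\{1,\dots,m\},
$$
form a good stratification of $X'_s$.
\item[(M4)] Each stratum $Z$ whose generic point has $\delta=d-1$ has a regular open neighborhood $N\subset X'$ with $N\setminus U=Z$.
\end{enumerate}
\end{definition}

We do not require $X'$ to be normal or irreducible. This allows us to construct it as a fiber product.

\begin{theorem}
\label{models}
Let $R$ and $X$ be as in Definition \ref{model}. Let $0\ne g_0\in R$, and let $\cE$ be a constructible sheaf on $X_s$. There is a model over $R$ such that $g_0$ is invertible on $U$ and the pullback of $\cE$ lies in $\cU(X'_s)$.
\end{theorem}

\begin{proof}
We may replace $R$ by any module-finite extension domain. So we may assume that $R$ is normal, contains $\zeta_p$, and that $\cE$ is constant near each generic point of $X_s$. For the last property, lift to $R$ monic polynomials defining the required residue field extensions, and split them. If $d=1$, take $X'=X$, $g=1$ and $m=0$. For $d\ge2$ we use induction on $d$.

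\textit{Step 1: the curve.} By Theorem \ref{Cohen}, we may assume that $R$ is finite over $A=V[[t_1,\dots,t_{d-1}]]$ and \'etale above $(\varpi)$. Choose a nonunit $a\in A\setminus\varpi A$ with three properties: $R$ is \'etale over $A[\frac1a]$, the element $g_0$ is invertible in $R[\frac1{pa}]$, and $\cE$ is Zariski locally constant on $X_s\setminus V(a)$. After a change of variables, $A=B[[t]]$, where $B=V[[t_1,\dots,t_{d-2}]]$ and $a$ is nonzero modulo the maximal ideal of $B$. Replace $a$ by $ta$.

Let $u,u'\in R^+$ be the roots of
$$
T^2-aT+\varpi,
$$
and replace $R$ by the normalization of $R[u]$. Let $b\in tB[t]$ be the distinguished polynomial associated with $a(a^2-4\varpi)$. The new ring $R$ is \'etale over $A[\frac1b]$. Since $uu'=\varpi$ and $u+u'=a$, the elements $u$ and $u'$ divide $p$, and
\begin{equation}
\label{vertical}
X_s\cap V(b)=V(u,u'),\qquad X_s\setminus V(b)=D(u)_s\sqcup D(u')_s.
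\end{equation}
Let $(C,D,\Sigma)$ be the marked curve over $Y:=\Spec B$ given by Lemma \ref{algebraize}.

\textit{Step 2: the base.} By Deligne's generic base change theorem \cite[Th\'eor\`eme 1.9]{De}, there is a dense open subset of $Y[\frac1p]$ over which the sheaves $R^qf_{W*}\F_p$ are local systems and commute with base change. They vanish there for $q\ge2$, as the fibers are affine curves. Choose a module-finite extension domain $B_1$ of $B$ and $0\ne g_1\in B_1$ such that $D(g_1)$ lies over this open set, and these sheaves and $f_*\F_\Sigma$ are constant on $D(g_1)$.

Let $\cE_1$ be the direct sum of the restrictions to $Y_s$ of
$$
R^qf_*\F_W\ (q\ge0),\qquad f_*\F_D,\qquad f_*\F_\Sigma,\qquad f_*(\cE|_{V(b)}).
$$
Since $f$ is proper, these sheaves are constructible and commute with base change. Apply the induction hypothesis to $B_1$, $g_1$ and the pullback of $\cE_1$. We get a model $(Y',U_Y,u_1,\dots,u_m)$. Let $C'$ and $W'$ be the base changes of $C$ and $W$ to $Y'$. Put
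$$
X':=X\times_YY',\qquad U:=D(b)\times_YU_Y,
$$
and use the functions $u_1,\dots,u_m,u,u'$. The map $h:X'\to C'$ is the completion at finitely many closed points, so it is regular. We have $U=h^{-1}(W'_{U_Y})$, and $g_0$ is invertible on $U$.

\textit{Step 3: verification.} The map $U\to U_Y$ is regular. So $U$ is regular, and its generic points lie over the generic point of $Y$. Over that point, $X'\to X$ is finite and flat. Hence each component of $U$ dominates $X$. Any point of $X'$ over the generic point of $X$ and a generic point of $U_Y$ lies in $U$, so $U$ is nonempty. This proves (M1). Condition (M2) follows from Proposition \ref{generic} and Lemma \ref{ascent}.

Proposition \ref{special} gives a good stratification of $C'_s$. By Lemma \ref{good}(2), it induces one of $X'_s$. By (\ref{vertical}), this is the stratification defined by $u_1,\dots,u_m,u,u'$, which proves (M3). The pullback of $\cE$ is constant on the strata outside $V(b)$. It is a unipotent local system on the other strata, by the last assertion of Proposition \ref{special}.

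Finally, a stratum $Z$ as in (M4) is a component of $h^{-1}(W'_{Z'})$, for a stratum $Z'$ of $Y'_s$ whose generic point has $\delta=d-2$. Let $N'$ be the neighborhood of $Z'$ provided by (M4) for $Y'$. We obtain $N$ from $h^{-1}(W'_{N'})$ by removing the other components of $h^{-1}(W'_{Z'})$.
\end{proof}

\section{Main theorems}

The next lemma controls the special fiber of a pro-$p$ tower along the open strata.

\begin{lemma}
\label{Frattini}
Let $N$ be a regular scheme, and let $Z\subset N$ be an irreducible, geometrically unibranch divisor. Let $\Gamma$ be a finite $p$-group, and let $\pi:N_1\to N$ be the normalization of $N$ in a $\Gamma$-torsor over $N\setminus Z$. Then $\pi_*\F_p|_Z$ is a unipotent local system.
\end{lemma}

\begin{proof}
Let $I\subset\Gamma$ be an inertia group over the generic point of $Z$. If $I=\Gamma$, then $\Gamma$ acts trivially on the reduced divisor $\pi^{-1}(Z)$. It also acts transitively on geometric fibers. So these fibers are points, and $\pi_*\F_p|_Z=\F_p$.

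Otherwise, $I$ lies in a normal subgroup $\Gamma_0$ of index $p$. The cover $N_1/\Gamma_0\to N$ is unramified in codimension one, hence is a $\Z/p$-torsor by purity of the branch locus. The preimage of $Z$ in it is a disjoint union of irreducible, geometrically unibranch divisors. Apply induction on $|\Gamma|$ near each of them, and note that direct image along a $\Z/p$-torsor preserves unipotence.
\end{proof}

\begin{theorem}
\label{main}
Let $(X',U,u_1,\dots,u_m)$ be a model over $R$, and let $U_0$ be a connected component of $U$. Let $S$ be the integral closure of $R$ in the function field of $\widetilde U_0$. Then $S$ is integral pre-perfectoid, and $S^\wedge$ is a balanced big Cohen-Macaulay $R$-algebra. Consequently, Main Theorem \ref{MT1} holds.
\end{theorem}

\begin{proof}
To deduce Main Theorem \ref{MT1}, apply Theorem \ref{models} to $R_0$ and the given element $g_0$. Take for $R'$ the integral closure of $R$ in the function field of $U_0$. Then $U_0=\Spec R'[\frac1{pg}]$, and we may multiply $g$ by $g_0$.

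Let $F$ be the direct image of $\F_p$ under the integral map $\Spec S\to X'$. Since $X'\to X$ is finite, we may check the two conditions of Proposition \ref{criterion} on $X'$.

\textit{Step 1: $S$ is integral pre-perfectoid.} By Kummer theory, every element of $S$ that is a unit on $\widetilde U_0$ has a $p$-th root in $S$. In particular, $S$ contains $\mu_{p^\infty}$ and a compatible system of $p$-power roots of $p$. The ring $S$ has a unique maximal ideal, so each element is a unit or a difference of two units. Hence Frobenius is surjective on $S/p$. Its kernel is generated by $p^{1/p}$, by normality.

\textit{Step 2: the generic fiber.} By (M2), $j^*F$ is the total direct image of $\cL_{U_0}$. So $R\Gamma_x(F)=0$ for $x\in X'[\frac1p]\setminus U_0$. A point $x\in U_0$ has codimension $c=d-\delta(x)$. Cohomological purity in characteristic zero \cite[XIX]{SGA4} gives $H^q_x(F)=0$ for $q<2c$. This proves condition (2) of Proposition \ref{criterion}, and shows that $j^*F\in\pD^{\ge d}$. It remains to prove that $F\in\pD^{\ge d}$.

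\textit{Step 3: tilting.} Let $u$ be a product, possibly empty, of some of $p,u_1,\dots,u_m$. We claim that
\begin{equation}
\label{acyclic}
R\Gamma(D(u),F)=\F_p\quad\text{and}\quad H^1(D(u)_s,i^*F)=0.
\end{equation}
A compatible system of $p$-power roots of $u$ defines an element $u^\flat$ of the tilt $S^\flat=\varprojlim_{x\mapsto x^p}S/p$. It divides a power of $p^\flat$. We use \cite[Theorem 2.2.7]{CS}. For a $p$-henselian, $p$-torsion free ring with perfectoid completion, that theorem identifies the \'etale cohomology with constant torsion coefficients of an open set containing the generic fiber with that of the corresponding open set of the tilt. Here it gives
$$
R\Gamma(S[\tfrac1u],\F_p)\cong R\Gamma(S^\flat[\tfrac1{u^\flat}],\F_p).
$$
The right side vanishes in degrees $\ge2$, by the Artin-Schreier sequence. As $S$ is normal, $H^1(S[\frac1u],\F_p)$ injects into $H^1(\widetilde U_0,\F_p)=0$. This proves the first assertion of (\ref{acyclic}). It also shows that $x\mapsto x^p-x$ is surjective on $S^\flat[\frac1{u^\flat}]$. The same map is then surjective on the quotient $(S/p)[\frac1u]$, which is the second assertion.

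\textit{Step 4: approximation of the special fiber.} We do not yet know that $i^*F$ is compatible with the strata, so we first replace it by a sheaf that is. Put $\cU:=\cU(X'_s)$. Consider the pairs $(A,A\to i^*F)$, where $A$ is a sheaf in $\cU$. Their category has finite colimits, so it is filtered. Let $\cE$ be the colimit of the sheaves $A$ over this category. It comes with a map $\cE\to i^*F$. For each sheaf $A_0\in\cU$, the map
\begin{equation}
\label{adjoint}
\operatorname{Ext}^q(A_0,\cE)\to\operatorname{Ext}^q(A_0,i^*F)
\end{equation}
is bijective for $q=0$ and injective for $q=1$. Indeed, the left side is the colimit of the groups $\operatorname{Ext}^q(A_0,A)$. A map $A_0\to i^*F$ is itself an object of the index category. A map $A_0\to A$ that dies in $i^*F$ dies in its cokernel, which is again an object. If an extension $0\to A\to A'\to A_0\to0$ dies in $i^*F$, then $A\to i^*F$ extends to $A'\in\cU$, and the class dies in $A'$.

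Define $F':=F\times_{i_*i^*F}i_*\cE$, so that $j^*F'=j^*F$ and $i^*F'=\cE$. A sheaf on an affine Noetherian $\F_p$-scheme has no cohomology in degrees $\ge2$ \cite[X, Th\'eor\`eme 5.1]{SGA4}. So (\ref{acyclic}) and (\ref{adjoint}) show that $\cE$ and $i^*F$ have the same cohomology on $D(u)_s$. Hence $R\Gamma(D(u),F')=\F_p$ for every $u$ as in Step 3, compatibly with restriction.

Put $u_J:=\prod_{l\in J}u_l$. The set $Z_J$ is closed in $D(u_J)$. Its complement is covered by $D(pu_J)$ and the sets $D(u_lu_J)$ with $l\notin J$. All intersections of these sets have cohomology $\F_p$, and so does their union. Therefore $R\Gamma_{Z_J}(D(u_J),F')=0$. The category $\cU$ is generated by direct summands of the sheaves $\F_{Z_J}$, so
\begin{equation}
\label{orthogonal}
R\Hom(A,Ri^!F')=0\quad\text{for all }A\in\cU.
\end{equation}

\textit{Step 5: $F'\in\pD^{\ge d}$.} Suppose not. By Step 2, there is a least $n<d$ such that $P:=\pH^n(Ri^!F')\ne0$. Consider the triangle
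$$
Ri^!j_!j^*F\to Ri^!F'\to\cE.
$$
Its first term lies in $\pD^{\ge d}$, by Corollary \ref{depth}(1). Hence $\cE\in\pD^{\ge n}$, and $P$ is a subobject of $\pH^n\cE$. Choose a point $x$ and a nonzero element
$$
\xi\in\alpha_x(P)\subset H^{n-\delta(x)}_x(\cE).
$$
It comes from $H_x^{n-\delta(x)}(A)$ for one of the sheaves $A\in\cU$ in the colimit. Since $\cE\in\pD^{\ge n}$, the map $A\to\cE$ factors through the perverse truncation ${}^{\mathrm p}\tau^{\ge n}A$. So $\xi\in\alpha_x(M)$, where $M$ is the image of $\pH^nA\to\pH^n\cE$. As $\alpha_x$ is left exact, $M\cap P\neq0$.

Now $M\cap P$ is a subquotient of $\pH^nA$. It lies in $\cU$ by (M3) and Lemma \ref{good}(1). The nonzero map $(M\cap P)[-n]\to Ri^!F'$ contradicts (\ref{orthogonal}).

\textit{Step 6: $F'=F$.} Let $Z$ be a stratum as in (M4). It is open in $X'_s$. By Lemma \ref{Frattini}, $F|_Z$ is ind-unipotent, and so is $\cE|_Z$. Apply (\ref{adjoint}) with $q=0$ to the extensions by zero of unipotent local systems on $Z$. This shows that $\cE|_Z=F|_Z$. Thus the kernel and cokernel of $F'\to F$ are supported at points of $X'_s$ with $\delta\le d-2$.

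If a sheaf is nonzero, then $H^0_x$ of it is nonzero at any point $x$ of its support with $\delta(x)$ maximal. At points of $X'_s$ with $\delta(x)\le d-2$, Step 5 gives $H^0_x(F')=H^1_x(F')=0$. We also have $H^0_x(F)=0$, because $S$ is $p$-torsion free. So the kernel vanishes, and then the cokernel does. Hence $F=F'\in\pD^{\ge d}$, and Proposition \ref{criterion} applies.
\end{proof}

\begin{corollary}
The rings $S$ of Main Theorem \ref{MT1} form a directed family with union $R^+$. For each of them there is $0\ne g_1\in R$ such that $R[\frac1{pg_1}]\to S[\frac1{pg_1}]$ is ind-\'etale.
\end{corollary}

\begin{proof}
If $R'\subset R''$ and $g'$ divides $g''$, then the ring attached to $(R',g')$ lies in the one attached to $(R'',g'')$. So the first assertion follows from the last sentence of Main Theorem \ref{MT1}. For the second, choose $g_1$ such that $R'[\frac1{g_1}]$ is \'etale over $R$ and contains $1/g$.
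\end{proof}

We turn to Main Theorem \ref{MT2}, which rests on the following obstruction. Let $R$ be a complete Noetherian local domain of mixed characteristic such that $\overline R:=R/p$ is a normal domain. Let $Z\subset\Spec\overline R$ be closed of codimension at least $3$, and let $\fp\in Z$. Let $\mathcal T$ be a connected profinite \'etale Galois cover of $\Spec\overline R{}^h_\fp\setminus Z$, with group $G$. Let $\Pi\subset G$ be the image of $\pi_1(\Spec\overline R{}^{sh}_\fp\setminus Z)$. Then $\Pi$ is normal, and $\mathcal T/\Pi$ comes from a Galois extension $\ell/k(\fp)$ with group $G/\Pi$.

\begin{lemma}
\label{obstruction}
Let $K'/K$ be finite and $L/K'$ Galois, and suppose that $R_L^\wedge$ is balanced big Cohen-Macaulay. Assume that $\Pi$ is pro-$p$ and contains the centralizer in $G$ of each of its open subgroups. Then $\ell$ embeds in $k(\fq)$ for each prime $\fq$ of $R_L$ over $\fp$. If $K'=K$, it suffices that $\Pi$ is pro-$p$ and contains its own centralizer.
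\end{lemma}

\begin{proof}
Put $S=R_L$ and $R'=R_{K'}$. All henselizations are taken at $\fq$ and its contractions. Let $\Omega:=\Spec(S^{sh}/p)\setminus Z$. By hypothesis, $H^q_Z(S^{sh}/p)=0$ for $q\le2$. So $H^0(\Omega,\cO)=S^{sh}/p$ and $H^1(\Omega,\cO)=0$. The Artin-Schreier sequence shows that $\Omega$ is connected and that $H^1(\Omega,\F_p)=0$. As $\Pi$ is pro-$p$, the cover $\mathcal T$ has a section $s$ over $\Omega$, unique up to the action of $G$.

The group $\Aut(S^{sh}/R'^h)$ acts on $\Omega$, and the rule $s\circ\gamma=\rho(\gamma)\circ s$ defines a homomorphism $\rho$ from it to $G$. Its normal subgroups
$$
I:=\Aut(S^{sh}/R'^{sh})\quad\text{and}\quad H:=\Aut(S^{sh}/S^h)=\Gal(k(\fq)^{\rm sep}/k(\fq))
$$
meet trivially, so they commute.

Choose a point of $\Omega$ over the generic point of $\Spec\overline R{}^{sh}$. Let $\kappa_0\subset\kappa'\subset\kappa$ be the corresponding residue fields of $R^{sh}$, $R'^{sh}$ and $S^{sh}$. The extension $\kappa'/\kappa_0$ is finite. The extension $\kappa/\kappa'$ is normal, and each of its automorphisms is induced by an element of $I$. Since $\overline R{}^{sh}$ is normal, the absolute Galois group of $\kappa_0$ maps onto $\Pi$. Hence $\rho(I)$ contains an open subgroup of $\Pi$, namely the image of the absolute Galois group of $\kappa'$. If $K'=K$, then $R'=R$ and this image is $\Pi$.

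It follows that $\rho(H)\subset\Pi$. So the map $\Omega\to\mathcal T/\Pi$ is invariant under $H$. Taking global functions and then residue fields, we obtain an embedding $\ell\to k(\fq)^{\rm sep}$ whose image is fixed by $H$.
\end{proof}

\begin{theorem}
\label{sharp}
Both assertions of Main Theorem \ref{MT2} hold.
\end{theorem}

\begin{proof}
(1) Put $\Pi:=\F_p[\Gamma]$ and $G:=\Pi\rtimes\Gamma$. Then $\Pi$ is its own centralizer. Let $G$ act on
$$
R_1:=W(\overline{\F}_p)[[x_\sigma,y_\sigma,z_\sigma\mid\sigma\in G]]
$$
by translating the indices, and put $R:=R_1^G$. Since $G$ permutes the monomials, $R/p=(R_1/p)^G$ is a normal domain. Let $Z$ be the image of the locus where the action on $\Spec R_1/p$ is not free. It has codimension at least $3|G|/2\ge3$.

The generic point of the fixed locus of $\Pi$ in $\Spec R_1/p$ has decomposition group $G$ and inertia group $\Pi$. Let $\fp$ be its image, and let $\mathcal T$ be the cover defined by $R_1/p$. By Lemma \ref{obstruction}, $\Gamma$ is a quotient of $\Aut(k(\fq)/k(\fp))$. The latter is a quotient of the decomposition group of $\fq$ in $\Gal(L/K)$.

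(2) We use two standard facts on free pro-$p$ groups \cite{RZ}: closed subgroups are free, and centralizers of nontrivial elements are procyclic. In particular, roots are unique.

Let $C$ be an ordinary curve of genus $2$ over $\overline{\F}_p$. By Shafarevich's theorem, the maximal pro-$p$ quotient $\Phi$ of $\pi_1(C)$ is free of rank $2$. Its closed commutator subgroup $\Delta$ is free of infinite rank. Let $k_1$ be the function field of the cover of $C$ corresponding to $\Delta$. The tautological point $c\in C(k_1)$ gives a surjection from the absolute Galois group of $k_1$ onto $\Delta$.

Glue two copies of $C_{k_1}$, identifying $c$ on the first with a point of $C(\overline{\F}_p)$ on the second. This gives a stable curve $Y_0$ over $k_1$. Its geometric pro-$p$ fundamental group, based at the node, is the free pro-$p$ product $\Pi=\Phi_1*\Phi_2$ of two copies of $\Phi$. The Galois group of $k_1$ acts through $\Delta$, by conjugation on $\Phi_1$ and trivially on $\Phi_2$. We obtain a surjection $\pi_1(Y_0)\to G:=\Pi\rtimes\Delta$.

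Suppose that $(w,\sigma)\in G$ centralizes an open subgroup of $\Pi$. By the uniqueness of roots, it centralizes $\Pi$. Then $w$ centralizes the nonabelian group $\Phi_2$, so $w=1$. Thus $\sigma$ is central in $\Phi_1$, so $\sigma=1$.

Deform $Y_0$ to a stable curve $\mathcal Y$ over $k_1[[s]]$ with smooth generic fiber. Let $k$ be the perfect closure of $k_1((s))$, and put $Y:=\mathcal Y_k$. Consider the map
$$
\pi_1(Y)\to\pi_1(\mathcal Y)=\pi_1(Y_0)\to G.
$$
By the surjectivity of specialization \cite[X, \S2]{SGA1}, it sends the geometric fundamental group onto $\Pi$. It is surjective, since the Galois group of $k$ maps onto that of $k_1$.

Lift $Y$ to a smooth projective curve $Y_1$ over $W(k)$. Let $R$ be the completion of the section ring of $\omega^{\otimes3}\boxtimes\cO(1)$ on $Y_1\times\PP^1$ at its homogeneous maximal ideal. Then $\overline R$ is the completed cone over $Y\times\PP^1$, which is a normal domain of dimension $3$. Its punctured spectrum maps to $Y$. This map is surjective on geometric fundamental groups, because the completed cone over a connected \'etale cover is again a domain.

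Apply Lemma \ref{obstruction} with $Z=\{\fm\}$ and $\fp=\fm$. The ring $R_L$ has a unique maximal ideal $\fq$. So $\Gal(L/K')$ maps onto $\Gal(k(\fq)/k')$, where $k'$ is the residue field of $R_{K'}$. By the lemma, this group maps onto $\Gal(\ell k'/k')$. That is an open subgroup of $\Delta$, hence is free pro-$p$ of infinite rank.
\end{proof}

\section{Comments and open problems}

Main Theorem \ref{MT1} has the following meaning for Noetherian rings. Let $R_1\subset S$ be a module-finite extension of $R'$, and let $p^n,x_2,\dots,x_d$ be a system of parameters of $R$. Then every relation on these parameters over $R_1$ becomes trivial after adjoining finitely many successive $p$-th roots and normalizing, with no ramification outside $pg$. Neither $R'$ nor $g$ depends on $R_1$, on the parameters or on the relation.

We have not settled two further questions. The proof of Main Theorem \ref{MT2}(2) needs a residue field with a large Galois group, which suggests the first.

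\begin{problem}
Suppose that the residue field of $R$ is algebraically closed. Is there a Galois extension $L$ of a finite extension of $K$, with topologically finitely generated group, such that $R_L^\wedge$ is an integral perfectoid big Cohen-Macaulay algebra?
\end{problem}

The Galois closure of our tower over $K$ has an open pro-$p$ subgroup. However, we only know that the tower itself is Galois over $R'$, because the regular subring in Theorem \ref{Cohen} need not lie in $R$.

\begin{problem}
In Main Theorem \ref{MT1}, can the field of fractions of $S$ be chosen Galois over $K$?
\end{problem}

\end{document}
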